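\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}\medskip}
\newcommand{\subsect}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Classification of two-digit self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-digit attractor is a compact set in $\re^d$ tiled by two translates of its image under the inverse of an integer expanding matrix. Up to affine equivalence, these tilings correspond to the monic integer polynomials of degree $d$ with constant term $\pm2$ and all roots outside the unit disc. We prove that these polynomials, in all degrees together, form finitely many series. Three series have three parameters and are written down explicitly. The others have at most two parameters and contribute a vanishing proportion. The number $N(d)$ of two-digit tilings lies between constant multiples of $d^2$ and $d^2\log\log d$. Both orders are attained, and the average order is $\frac{10}{3}d^2$. The previous upper bound was exponential in $d$. Consequences for Haar bases and for Garsia numbers are given.
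\end{abstract}

\sect{1. Introduction}

Let $M$ be an integer $d\times d$ matrix whose eigenvalues exceed one in modulus, and let $D$ be a set of {\em digits}, one from each class of $\z^d/M\z^d$. The compact set $G$ defined by $MG=G+D$ is an {\em integer attractor}. It has positive measure and is tiled by $m=|\det M|$ translates of $M^{-1}G$, see~\cite{Ban}. If its measure is one, it generates a Haar basis of $L_2(\re^d)$ with $m-1$ wavelets~\cite{GM}.

In applications one wants the attractor to be as simple as possible, and this can be understood in two ways. One may ask for a simple shape. Protasov and Zaitseva~\cite{PZ1} described all polyhedral sets with self-affine tilings and showed that the only polyhedral integer attractors are parallelepipeds. Or one may ask for the smallest number of pieces, $m=2$, so that a single wavelet suffices in every dimension. The two-digit attractors include the rectangle and the twindragon, and have been studied in many works, see~\cite{Gel, PZ2} and the references therein. They have been listed in small dimensions only, and even the rate of growth of their number was unknown.

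The problem is an arithmetic one. A two-digit tiling is determined by the characteristic polynomial of $M$, which may be any monic integer polynomial with constant term $\pm 2$ and no roots in the closed unit disc. The same polynomials arise in binary number systems~\cite{BK}. Their real roots between $1$ and $2$ are the {\em Garsia numbers}, the classical source of absolutely continuous Bernoulli convolutions~\cite{Gar}. Hare and Panju~\cite{HP} computed all these polynomials up to degree $40$. The best bounds known to us for their number $N(d)$ are those of~\cite{PZ2}:
\[
c\,d^2\ \le\ N(d)\ \le\ 2^{\,d(1+o(1))}.
\]
The lower bound comes from explicit series. The upper one comes from the estimate of Dubickas and Konyagin~\cite{DK} for the number of polynomials of bounded Mahler measure.

We show that all these polynomials belong to finitely many series, and that almost all of them belong to three explicit ones (Theorem~\ref{th.1}). This determines the growth of $N(d)$ (Theorem~\ref{th.2}).

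Two known ideas are used. The first is to add to a polynomial, and subtract from it, its reciprocal, which gives interlacing roots on the unit circle. It goes back to Schur and is standard in the theory of Salem and Pisot numbers, see~\cite{MS}. Here it leads to orbits of vectors of squared length $3$ in integral lattices. Squared length $2$ leads to root systems and is familiar from the work of Beukers and Heckman~\cite{BH}. The second is the quantitative form of Cohen's idempotent theorem due to Green and Sanders~\cite{GS}.

\sect{2. The main results}

\begin{defi}\label{d.1}
A {\em two-digit tiling} in $\re^d$ is given by an integer expanding matrix $M$ with $|\det M|=2$ and a set of digits $\{s_1,s_2\}$. Two such tilings are {\em equivalent} if an affine bijection of $\re^d$ conjugates the maps $x\mapsto M^{-1}(x+s_i)$ of one to those of the other.
\end{defi}

Let $\cP_d$ be the set of integer polynomials
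\[
p(z)=2+p_1z+\dots+p_dz^d,\qquad p_d=\pm1,
\]
without roots in the disc $|z|\le1$. We put $\cP=\cup_{d\ge1}\cP_d$ and $N(d)=|\cP_d|$. The equivalence classes of two-digit tilings in $\re^d$ are in one-to-one correspondence with $\cP_d$ (Section 4.1). Each class contains a tiling whose attractor has measure one~\cite{LW}. So $N(d)$ also counts the Haar systems with one wavelet that are generated by attractors, up to the same equivalence.

\begin{defi}\label{d.2}
The {\em reduced part} of an integer polynomial $P$ with $P(0)=2$ is obtained by removing all its cyclotomic factors. Its sign is chosen so that the constant term is $2$.
\end{defi}

Consider the polynomials
\begin{equation}\label{eq.series}
\begin{array}{rcl}
P_1&=&2-x_1-x_2-x_3+x_1x_2x_3,\\[2pt]
P_2&=&2+x_1+x_2-x_3(1+x_1)(1+x_2),\\[2pt]
P_3&=&1+(1+x_1)(1+x_2)(1+x_3).
\end{array}
\end{equation}
We write $\sigma(d)$ for the sum of the divisors of $d$. Recall that $\sigma(d)=O(d\log\log d)$.

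\begin{theorem}\label{th.1}
There is a finite set $\cE$ of integer polynomials in two variables such that $\cP$ consists exactly of the reduced parts of the following polynomials:

\smallskip
{\rm 1)} $P_j(\pm z^{a_1},\pm z^{a_2},\pm z^{a_3})$, where $j\in\{1,2,3\}$, the signs are arbitrary, and $a_1,a_2,a_3$ are positive integers;

{\rm 2)} $P(z^a,z^b)$, where $P\in\cE$ and $a,b$ are positive integers.

\smallskip
\noindent The second item yields only $O(\sigma(d))$ polynomials of degree $d$.
\end{theorem}

We call the families in the first item the {\em main series}. For instance, $P_1(z^d,z^d,z^d)$ reduces to $2+z^d$, which defines a parallelepiped. The polynomials $P_1(z,z,z^2)$ and $P_1(z,z^2,z^2)$ reduce to $2+2z+z^2$ and $2+z+z^2$, which define the twindragon and the tame twindragon. Series of expanding polynomials of this kind appear in~\cite{HP, PZ2}. The point of Theorem~\ref{th.1} is that the list is complete.

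\begin{theorem}\label{th.2}
As $d\to\infty$,
\[
\Bigl(\frac12-o(1)\Bigr)d^2\ \le\ N(d)\ \le\ C\,d^2\log\log d,
\]
where $C$ is an absolute constant. Moreover,
\[
\sum_{d\le X}N(d)\ \sim\ \frac{10}{9}\,X^3
\qquad\mbox{and}\qquad
\limsup_{d\to\infty}\frac{N(d)}{d^2\log\log d}>0 .
\]
\end{theorem}

Thus neither of the two orders can be improved, and the proportion of two-digit tilings outside the main series is $O(d^{-1}\log\log d)$.

Hare and Panju~\cite{HP} found infinitely many limit points of Garsia numbers and determined those exceeding $\sqrt2$. The first step of our proof also gives the following fact.

\begin{cor}\label{c.1}
If $\beta$ is a limit of roots of polynomials from $\cP$ and $|\beta|>1$, then $\beta$ is algebraic. In particular, the closure of the set of Garsia numbers is countable.
\end{cor}

\begin{remark}
{\em The set $\cE$ is obtained by a compactness argument, and we do not list it. It cannot be omitted, see Remark~\ref{r.2}. The method is specific to two digits: it uses the fact that the moduli of the extreme coefficients of $p$ differ by one.}
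\end{remark}

\sect{3. The roadmap of the proofs}

\textbf{The steps of the proof of Theorem~\ref{th.1}.}
\medskip

\noindent{\tt Step 1}. The polynomials from $\cP$ are exactly the numerators of the series $2+\sum_{k\ge1}c_kz^k$, where $c$ is a periodic positive definite integer sequence with $c_0=3$ (Proposition~\ref{p.1}).
\medskip

\noindent{\tt Step 2}. The main series correspond to the sequences $c_k=(U^kv,v)$, where $U$ is a signed permutation matrix and $v$ is a sum of three basis vectors (Proposition~\ref{p.2}).
\medskip

\noindent{\tt Step 3}. By the Green--Sanders theorem, $c$ is a combination of boundedly many arithmetic progressions. Progressions with incommensurable differences cannot compensate for each other's lack of positivity. Hence $c$ is a sum of pieces, each obtained from a finitely supported positive definite integer function on a fixed group $\z^r\oplus F$. We call these functions {\em blocks}. Finitely many blocks suffice (Proposition~\ref{p.3}).
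\medskip

\noindent{\tt Step 4}. This is the central point. If a block takes the value $s\le3$ at the origin, then $r\le s-1$, and in the case of equality the block is found explicitly (Lemma~\ref{l.1}).
\medskip

\noindent{\tt Step 5}. A block contributes $r+1$ parameters. So there are at most three parameters in total, and three occur only in the main series.
\medskip

\textbf{The idea of the proof of Theorem~\ref{th.2}.} In the main series the degree equals $a_1+a_2+a_3$ up to a correction made of greatest common divisors. Generic parameters can be recovered from the polynomial. It remains to count triples of integers. The factor $\log\log d$ comes from the series $P_2$.

\sect{4. Notation and preliminary facts}

\subsect{4.1. Tilings and polynomials}

We recall the correspondence between tilings and polynomials~\cite{Gel, PZ2}. A two-digit tiling defines the polynomial $p=\pm\det(zI-M)\in\cP_d$. It is irreducible, since otherwise one of its factors would have constant term $\pm1$ and therefore a root in the closed unit disc.

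After a translation the digits are $0$ and $s=s_2-s_1$. By irreducibility, $s,Ms,\dots,M^{d-1}s$ is a basis of $\re^d$, and in this basis $M$ is the companion matrix of $p$. So $p$ determines the tiling up to equivalence. Conversely, for $p\in\cP_d$, multiplication by $z$ in $\z[z]/(p)$ with the digits $0,1$ is a two-digit tiling.

\subsect{4.2. Positive definite functions}

A function $\varphi$ on an abelian group is {\em positive definite} if all the matrices $(\varphi(g_i-g_j))$ are positive semidefinite. Then $|\varphi|\le\varphi(0)$. If $\varphi\neq0$, the set where $|\varphi|=\varphi(0)$ is a subgroup, and $\varphi/\varphi(0)$ is a character of that subgroup. A finitely supported function is positive definite if and only if its Fourier transform is nonnegative.

We denote the unit circle by $\T$. A sequence $(c_k)_{k\in\z}$ of period $n$ has the form $c_k=\int_\T\zeta^{-k}d\mu$. Its {\em spectral measure} $\mu$ is carried by the $n$th roots of unity, and
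\[
\mu(\{\zeta\})=\frac1n\sum_{k=0}^{n-1}c_k\zeta^k .
\]
The sequence is positive definite if and only if $\mu\ge0$, and then $\|\mu\|=c_0$.

We use two known results. The first is the theorem of Green and Sanders~\cite{GS} for cyclic groups.

\smallskip
{\em For every $A$ there is $L$ such that each periodic integer sequence with $\|\mu\|\le A$ is a sum of at most $L$ terms of the form $\pm\mathbf 1_{x+n\z}$, where $x\in\z$ and $n\ge1$ depend on the term.}
\smallskip

The second is Helson's theorem~\cite{Hel}. It is needed only for Corollary~\ref{c.1}.

\smallskip
{\em If the Fourier coefficients of a measure on $\T$ take finitely many values, then they coincide with a periodic sequence outside a finite set of indices.}

\subsect{4.3. Binomial equations}

A system $\zeta^{b_1}=\eta_1,\dots,\zeta^{b_l}=\eta_l$, with the $b_i$ not all zero, has either no solutions in $\T$ or exactly $\gcd(b_1,\dots,b_l)$ of them. The symbol $[b_1,\dots,b_l]$ stands for a number equal to either $0$ or $\gcd(b_1,\dots,b_l)$.

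\sect{5. Proof of Theorem~\ref{th.1}}

\begin{defi}\label{d.3}
A sequence $c$ is {\em admissible} if it is integer, periodic, positive definite, and $c_0=3$. Its {\em degree} is the number of atoms of its spectral measure. We put
\[
R_c(z)=2+\sum_{k\ge1}c_kz^k .
\]
\end{defi}

\begin{prop}\label{p.1}
Write $R_c=p/C$ in lowest terms, with $C(0)=1$. The map $c\mapsto p$ is a bijection from the admissible sequences of degree $d$ onto $\cP_d$. The roots of $C$ are the atoms of the spectral measure, and $p-C=p_dz^dp(1/z)$.
\end{prop}

{\tt Proof.} Take $p\in\cP_d$ and put $q=p_dz^dp(1/z)$ and $C=p-q$. Then $q(0)=1$, and $B=q/p$ is a Blaschke product of degree $d$ with $B(0)=\frac12$. The polynomial $C$ has constant term $1$ and leading coefficient $-p_d$. Its roots solve the equation $B=1$, so they are $d$ distinct points of $\T$. By Kronecker's theorem they are roots of unity.

The function $\Phi=(1+B)/(1-B)$ has positive real part in the disc, is purely imaginary on $\T$ away from its poles, and $\Phi(0)=3$. By the Herglotz formula,
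\begin{equation}\label{eq.herg}
\Phi(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)=3+2\sum_{k\ge1}c_kz^k,
\qquad c_k=\int_\T\zeta^{-k}d\mu ,
\end{equation}
where $\mu$ is a positive measure of mass $3$ carried by the roots of $C$, with an atom at each of them. We have $p/C=(\Phi+1)/2=R_c$. Since $C(0)=1$, all $c_k$ are integers. So $c$ is admissible of degree $d$.

Conversely, let $c$ be admissible of degree $d$, and define $\Phi$ by~(\ref{eq.herg}). As $c$ is rational, the set of atoms of $\mu$ is Galois invariant. Hence $C=\prod(1-z/\zeta)$, the product over the atoms, is an integer polynomial with leading coefficient $\varepsilon=\pm1$. Then $p=CR_c=C(\Phi+1)/2$ is an integer polynomial with $p(0)=2$. Since $\Phi(\infty)=-3$, it has degree $d$ and $p_d=-\varepsilon$.

The polynomial $p$ does not vanish at the atoms, which are poles of $\Phi$. It does not vanish elsewhere in the closed disc, because ${\rm Re}\,\Phi\ge0$ there. Thus $p\in\cP_d$. Finally, $\Phi(1/z)=-\Phi(z)$ and $z^dC(1/z)=\varepsilon C(z)$, whence
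\[
p_dz^dp(1/z)=C(\Phi-1)/2=p-C .
\]
So the two constructions are inverse to each other.
\eop

We shall use Proposition~\ref{p.1} in the following form. If $R_c=P/Q$, where $Q$ is a product of cyclotomic polynomials with $Q(0)=1$, then $p$ is the reduced part of $P$.
\medskip

{\tt Proof of Corollary~\ref{c.1}.} Let $\beta_i\to\beta$, where $\beta_i$ is a root of the polynomial corresponding to $c^{(i)}$. By Proposition~\ref{p.1}, the series $R_{c^{(i)}}-1=(p-C)/C$ vanishes at $1/\beta_i$. Since $|c^{(i)}_k|\le3$, we may assume that $c^{(i)}$ converges pointwise to a positive definite integer sequence $c$. Then $1+\sum_{k\ge1}c_kz^k$ vanishes at $1/\beta$. By Helson's theorem this series is a nonzero rational function with rational coefficients.
\eop

A sequence is called {\em standard} if $c_k=(U^kv,v)$, where $U$ is a signed permutation matrix and $v$ is an integer vector. Standard sequences are periodic and positive definite. Taking direct sums, we see that a sum of standard sequences is standard.

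\begin{prop}\label{p.2}
The standard sequences with $c_0=3$ correspond exactly to the polynomials of the main series.
\end{prop}

{\tt Proof.} After permuting the basis and changing signs, $v=e_1+e_2+e_3$. For $i=1,2,3$, let $a_i$ be the least positive integer such that $U^{a_i}e_i=\varepsilon_ie_{\pi(i)}$ with $\varepsilon_i=\pm1$ and $\pi(i)\in\{1,2,3\}$. Then $\pi$ is a permutation, and all choices of $a_i$, $\varepsilon_i$, $\pi$ occur. With $x_i=\varepsilon_iz^{a_i}$ we have
\begin{equation}\label{eq.paths}
R_c=2+\sum_{i=1}^3\ \sum_{l\ge1}\ x_i\,x_{\pi(i)}\cdots x_{\pi^{l-1}(i)} .
\end{equation}
When $\pi$ is the identity, the transposition $(12)$, or a cycle of length three, this sum equals, respectively,
\begin{equation}\label{eq.three}
\frac{P_1}{(1-x_1)(1-x_2)(1-x_3)},\qquad
\frac{P_2}{(1-x_1x_2)(1-x_3)},\qquad
\frac{P_3}{1-x_1x_2x_3}.
\end{equation}
\eop

\begin{remark}\label{r.2}
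{\em Not every admissible sequence is standard. Let $U$ be the direct sum of a Coxeter transformation of the lattice $E_8$ and a cyclic permutation of length $b$, with $b$ coprime to $30$. Let $v=\rho+e_1$, where $\rho$ is a root whose orbit spans $E_8$. Since $U^b-I$ is invertible on $E_8$, the lattice spanned by the orbit of $v$ contains $E_8$. So it does not embed in any $\z^N$, and the sequence $(U^kv,v)$ is not standard.}
\end{remark}

We turn to arbitrary admissible sequences.

\begin{defi}\label{d.4}
A {\em block} is a nonzero, finitely supported, positive definite integer function $\varphi$ on an abelian group $\Gamma$ generated by its support. Thus $\Gamma=\z^r\oplus F$ with $F$ finite. The number $r$ is the {\em rank} of the block, and $\varphi(0)$ is its {\em weight}.

Let a homomorphism $\theta:\Gamma\to\z/n\z$ be injective on $F$ and vanish at no nonzero point of the support of $\varphi$. The sequence
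\[
c_k=\sum_{\theta(g)\,=\,k \bmod n}\varphi(g)
\]
is a {\em specialization} of $\varphi$.
\end{defi}

A specialization is periodic and positive definite, and $c_0=\varphi(0)$. It can exist only if $F$ is cyclic.

\begin{prop}\label{p.3}
There is a finite set of blocks such that every admissible sequence is a sum of specializations of blocks from this set.
\end{prop}

{\tt Proof.} There are countably many blocks up to isomorphism; we enumerate them. If the statement fails, then for each $i$ there is an admissible sequence $c^{(i)}$ that is not a sum of specializations of the first $i$ blocks. Below all quantities depend on $i$ unless they are called constant, and we pass to subsequences freely.

By the Green--Sanders theorem, $c^{(i)}=\sum_j\pm\mathbf 1_{x_j+n_j\z}$, where the number of terms and the signs may be assumed constant. We may also assume that, for each pair $j,j'$, either the ratio $n_j/n_{j'}$ is constant or ${\rm lcm}(n_j,n_{j'})/\gcd(n_j,n_{j'})\to\infty$. The first alternative is an equivalence relation on the indices.

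For a class $K$ let $n_K$ be the least common multiple of the $n_j$, $j\in K$. Splitting the progressions, we obtain
\[
c^{(i)}=\sum_Kc_K,\qquad c_K=\sum_{l=1}^{m_K}\pm\mathbf 1_{y_{K,l}+n_K\z},
\]
with constant numbers $m_K$ and constant signs. For $K\neq K'$ we have $\gcd(n_K,n_{K'})/\max(n_K,n_{K'})\to0$.

Let $\mu_K$ be the spectral measure of $c_K$, which may be complex. It is carried by the $n_K$th roots of unity, and its atoms have modulus at most $m_K/n_K$. Since $\sum_K\mu_K\ge0$, the distance from $\mu_K(\{\zeta\})$ to the half-line $[0,\infty)$ is at most
\[
\min\Bigl(|\mu_K(\{\zeta\})|,\ \sum_{K'\ne K}|\mu_{K'}(\{\zeta\})|\Bigr)
\ \le\ \sum_{K'\ne K}\min\bigl(|\mu_K(\{\zeta\})|,\,|\mu_{K'}(\{\zeta\})|\bigr).
\]
The term with index $K'$ is nonzero for at most $\gcd(n_K,n_{K'})$ points $\zeta$, and it is $O(1/\max(n_K,n_{K'}))$. Hence the sum of these distances over all $\zeta$ tends to zero. So $c_K$ differs from a positive definite function on $\z/n_K\z$ by $o(1)$, uniformly.

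Fix $K$. By a diagonal argument we may assume that, for every $\lambda\in\z^{m_K}$, the congruence $\sum_l\lambda_ly_{K,l}\equiv0 \pmod{n_K}$ either holds for all large $i$ or fails for all large $i$. Let $\Gamma$ be the quotient of $\z^{m_K}$ by the subgroup of those $\lambda$ for which it holds. This subgroup is finitely generated. Hence, for large $i$, the map $e_l\mapsto y_{K,l}$ defines a homomorphism $\theta_i:\Gamma\to\z/n_K\z$. On every fixed finite subset of $\Gamma$ it is eventually injective.

Put $\varphi_K=\sum_l\pm\delta_{e_l}$ on $\Gamma$, with the same signs as in $c_K$. For each $g\in\Gamma$ we have $\varphi_K(g)=c_K(\theta_i(g))$ for large $i$. Therefore $\varphi_K$ is positive definite. If $\varphi_K=0$, then $c_K=0$ for large $i$. Otherwise the restriction of $\varphi_K$ to the subgroup generated by its support is a block, and $c_K$ is its specialization for large $i$. These blocks do not depend on $i$, which contradicts the choice of $c^{(i)}$.
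\eop

A block of weight $s$ is called {\em regular} if it is a convolution
\[
\varphi=(\eta\mathbf 1_H)*\psi*\tilde\psi,\qquad \tilde\psi(g)=\psi(-g).
\]
Here $H$ is a finite subgroup, $\eta:H\to\{\pm1\}$ is a character, and $\psi$ is a sum of $s$ terms $\pm\delta_g$.

\begin{lemma}\label{l.1}
A block of weight $s\le3$ has rank $r\le s-1$. If $r=s-1$, then the block is regular.
\end{lemma}

The proof is given in the Appendix.

\begin{lemma}\label{l.2}
Every specialization of a regular block is standard.
\end{lemma}

{\tt Proof.} Put $b=n/|H|$. The image of $\eta\mathbf 1_H$ under $\theta$ is the sequence equal to $\varepsilon^{k/b}$ for $k\in b\z$ and to zero otherwise, for some $\varepsilon=\pm1$. It equals $(U^ke_1,e_1)$, where $U$ is the signed cyclic shift of $\z^b$ with $U^b=\varepsilon I$; note that $U^n=I$. Taking images commutes with convolution. Hence $c_k=(U^kv,v)$ with $v=\sum_g\psi(g)U^{\theta(g)}e_1$.
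\eop

{\tt Proof of Theorem~\ref{th.1}.} By Propositions~\ref{p.1} and~\ref{p.2}, the main series lie in $\cP$. Let $c$ be an admissible sequence. We decompose it by Proposition~\ref{p.3}. The weights of the blocks are $1+1+1$, $2+1$, or $3$. By Lemmas~\ref{l.1} and~\ref{l.2}, the sequence $c$ is standard, except possibly in the following cases:

\smallskip
(A) $c$ is a specialization of a block of weight $3$ and rank at most $1$;

(B) $c$ is the sum of a specialization of a block of weight $2$ and rank $0$ and of a standard sequence with $c_0=1$.
\smallskip

The blocks belong to a finite set. It suffices to show that, for each block, the sequences in (A) or (B) form finitely many series as in item 2, and that $O(\sigma(d))$ of them have degree $d$.
\medskip

{\em Case} (A). We regard $\varphi$ as a function on $\z\oplus\z/t\z$, supported in the set $|j|\le J$, where $J\ge1$. We have
\[
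n=te,\qquad \theta(j,u)=ja+uu_0e,\qquad 0\le a<te,
\]
where $u_0$ is invertible modulo $t$. If the rank is zero, we take $a=0$. There are finitely many choices of $u_0$, and we fix one.

The fractions with denominators at most $J$ divide $[0,t]$ into finitely many intervals. Suppose first that $a/e$ is one of these fractions, $h/k$ in lowest terms. Then $(a,e)=\alpha(h,k)$ for a positive integer $\alpha$, and $p(z)=p_0(z^\alpha)$ for a fixed $p_0\in\cP$. All $\alpha\ge1$ occur, and we put $p_0(x)$ in $\cE$.

Suppose now that $a/e$ lies strictly between consecutive fractions $h/k$ and $h'/k'$. Since $h'k-hk'=1$, these pairs $(a,e)$ are exactly the pairs $\alpha(h,k)+\beta(h',k')$ with positive integers $\alpha,\beta$. For $0<|j|\le J$ the number $ja/e$ is not an integer anywhere on this open interval. So each such pair defines a specialization. Moreover, for each $(j,u)$ in the support, the representative of $\theta(j,u)$ in $(0,n]$ is a fixed linear form in $\alpha,\beta$ with integer coefficients. This form is positive for all real $\alpha,\beta>0$, so its coefficients are nonnegative. Hence
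\[
R_c=P(z^\alpha,z^\beta)/(1-z^n)
\]
for a fixed integer polynomial $P$, which we put in $\cE$.

Next we count. Let $f(x,y)=\sum\varphi(j,u)x^jy^u$, where $x\in\T$ and $y^t=1$. The atoms of the spectral measure are the $n$th roots of unity $\zeta$ with $f(\zeta^a,\zeta^{u_0e})\ne0$. Let $\rho\ge1$ be the number of those $y$ for which $f(\cdot,y)\not\equiv0$. Each $y$ equals $\zeta^{u_0e}$ for exactly $e$ roots $\zeta$. Over these $\rho$ values of $y$, the function $f$ has at most $2Jt$ zeros, and each zero comes from $0$ or $g=\gcd(a,e)$ roots $\zeta$. Therefore
\[
d=\rho e-\nu g,\qquad 0\le\nu\le2Jt .
\]
So $g$ divides $d$, and the pair $(g,\nu)$ determines $e$. There remain $te/g=O(d/g)$ choices of $a$. The total is $O(\sum_{g|d}d/g)=O(\sigma(d))$.
\medskip

{\em Case} (B). The block lives on $\z/t\z$ and $n=te$. We fix $u_0$ as above. Then
\[
R_c=2+\frac{A(z^e)}{1-z^{te}}+\frac{\varepsilon z^b}{1-\varepsilon z^b},
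\]
where $A$ is a fixed integer polynomial, $\varepsilon=\pm1$, and $e,b$ are arbitrary positive integers. We put in $\cE$ the product of this expression with $(1-z^{te})(1-\varepsilon z^b)$, regarded as a polynomial in $z^e$ and $z^b$.

The atoms form the union of the sets $\{\zeta:\zeta^e\in Z\}$ and $\{\zeta:\zeta^b=\varepsilon\}$, where $Z$ is a fixed nonempty set of $t$th roots of unity. Hence $e\le d$ and
\[
d=|Z|e+b-\nu g,\qquad g=\gcd(e,b),\quad 0\le\nu\le t .
\]
Again $g$ divides $d$. Given $g$ and $\nu$, there are at most $d/g$ choices of $e$, and $b$ is then determined. The total is $O(\sigma(d))$.
\eop

\sect{6. Proof of Theorem~\ref{th.2}}

By Theorem~\ref{th.1}, it suffices to consider the main series. We keep the notation $x_i=\varepsilon_iz^{a_i}$ and put $\Sigma=a_1+a_2+a_3$.

\begin{lemma}\label{l.3}
In the series $P_1,P_2,P_3$ the degree equals, respectively,
\[
\begin{array}{l}
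d=\Sigma-[a_1,a_2]-[a_1,a_3]-[a_2,a_3]+[a_1,a_2,a_3],\\[2pt]
d=\Sigma-[a_1,a_2]-[a_1+a_2,a_3]+[a_1,a_2,a_3],\\[2pt]
d=\Sigma-2[a_1,a_2,a_3].
\end{array}
\]
In all cases $d\le\Sigma\le3d$. In the second formula the last bracket vanishes whenever the first one does. In the series $P_3$, for given exponents, $d=\Sigma$ for at least six of the eight choices of signs.
\end{lemma}

{\tt Proof.} The degree is the number of poles of the corresponding fraction~(\ref{eq.three}). A sum of positive measures has the union of their atoms. So for $P_1$ the poles form the union of the three sets $\{x_i=1\}$, and in particular $a_i\le d$.

For $P_2$ the fraction equals $\frac{2+x_1+x_2}{1-x_1x_2}+\frac{x_3}{1-x_3}$. Its poles form the set $(V\setminus V')\cup W$, where
\[
V=\{x_1x_2=1\},\qquad V'=\{x_1=x_2=-1\},\qquad W=\{x_3=1\}.
\]
The three brackets are $|V'|$, $|V\cap W|$ and $|V'\cap W|$. Since $|V'|\le|V|/2$, we have $a_1+a_2\le2d$; also $a_3\le d$.

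On the set $\{x_1x_2x_3=1\}$ we have $P_3=|1+x_1+x_1x_2|^2$. This vanishes exactly when $x_1=x_2=x_3=e^{\pm2\pi i/3}$, which gives the third formula. Let $g=\gcd(a_1,a_2,a_3)$. At such a point $\zeta$, the number $\zeta^g$ is a sixth root of unity, and $\varepsilon_i=(\zeta^{3g})^{a_i/g}$ with $\zeta^{3g}=\pm1$. So such points exist for at most two choices of signs.
\eop

Let $0<\delta<1$. A triple of exponents is called {\em $(\delta,X)$-generic} if $\delta X\le a_i\le X$ for all $i$, and there is no nontrivial integer relation $\sum\lambda_ia_i=0$ with $|\lambda_i|\le2/\delta$.

\begin{lemma}\label{l.4}
Among the members of the main series with $(\delta,X)$-generic exponents, the polynomial $p$ determines the series and the monomials $x_1,x_2,x_3$. The monomials are determined up to an arbitrary permutation for $P_1$ and $P_3$, and up to the transposition of $x_1,x_2$ for $P_2$.
\end{lemma}

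{\tt Proof.} The polynomial determines the sequence $c$. By genericity, different monomials in $x_1,x_2,x_3$ whose degrees in $z$ are at most $2X$ have different degrees in $z$. So no cancellation occurs in~(\ref{eq.paths}) in this range.

Hence $a_1,a_2,a_3$ are the minimal generators of the semigroup generated by the set $\{k:\ 1\le k\le2X,\ c_k\ne0\}$, and $\varepsilon_i=c_{a_i}$. For $i\ne j$, the coefficient $c_{a_i+a_j}$ is nonzero for no pair in the series $P_1$, only for the pair $\{1,2\}$ in the series $P_2$, and for all pairs in the series $P_3$.
\eop

{\tt Proof of Theorem~\ref{th.2}.}
\smallskip

{\em The lower bound.} There are $d^2/2+O(d)$ triples with $\Sigma=d$. All but $O(\delta d^2)+O_\delta(d)$ of them are $(\delta,d)$-generic. In the series $P_3$, each triple gives degree $d$ for at least six choices of signs. By Lemma~\ref{l.4}, each polynomial arises from at most six generic choices. Letting $\delta\to0$, we get $N(d)\ge(\frac12-o(1))d^2$.
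\medskip

{\em The upper bound.} If $g=\gcd(a_1,a_2,a_3)$, then $p(z)=p_0(z^g)$, where $p_0$ corresponds to the triple $(a_i/g)$. Since $\sum g^{-2}$ converges, it suffices to bound the number of triples with $g=1$ that give degree $d$. Put $Y=3d$.

For $P_3$ we have $\Sigma\in\{d,d+2\}$, which leaves $O(d^2)$ triples.

For $P_1$, put $u_1=\gcd(a_2,a_3)$, $u_2=\gcd(a_1,a_3)$, $u_3=\gcd(a_1,a_2)$. These numbers are pairwise coprime, and their pairwise products are at most $Y$. There are $O(Y^{3/2})$ such triples $(u_i)$, and for each of them Lemma~\ref{l.3} leaves $O(1)$ values of $\Sigma$. We have $a_1\equiv0\pmod{u_2u_3}$ and $a_1\equiv\Sigma\pmod{u_1}$. So $a_1$ is determined modulo $u_1u_2u_3$, and the same holds for $a_2$. The number of triples is therefore at most a constant times
\[
\sum_{u_1,u_2,u_3}\Bigl(1+\frac{Y}{u_1u_2u_3}\Bigr)^2=O(Y^2).
\]

For $P_2$, put $u=\gcd(a_1,a_2)$ and $v=\gcd(a_1+a_2,a_3)$. These numbers are coprime, and $v$ divides $\Sigma$. By Lemma~\ref{l.3}, $v$ divides one of the numbers $d$, $d+u$, $d+u-1$. Given $u$ and $v$, there are $O(1)$ values of $\Sigma$, at most $Y/(uv)$ values of $a_1+a_2$, and at most $Y/u$ values of $a_1$. The number of triples is at most a constant times
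\[
Y^2\sum_{u\ge1}\frac1{u^2}\ \max_{m\le4d}\frac{\sigma(m)}m=O(d^2\log\log d).
\]

{\em The average.} There are $X^3/6+O(X^2)$ triples with $\Sigma\le X$, and they all give degree at most $X$. All but $O(\delta X^3)+O_\delta(X^2)$ of them are $(\delta,X)$-generic. Taking into account the eight choices of signs and the symmetries in Lemma~\ref{l.4}, we obtain at least
\[
8\cdot\Bigl(\frac16+\frac12+\frac16\Bigr)\frac{X^3}6-o(X^3)=\frac{10}9X^3-o(X^3)
\]
different polynomials.

Conversely, a triple giving degree at most $X$ has $\Sigma\le3X$. If $\Sigma>(1+\delta)X$, then one of the greatest common divisors in Lemma~\ref{l.3} exceeds $\delta X/3$. This happens for $O_\delta(X^2)$ triples. The remaining triples give at most $\frac{10}9(1+\delta)^3X^3+O(X^2)$ polynomials. Those outside the main series contribute $O(\sum_{d\le X}\sigma(d))=O(X^2)$. It remains to let $\delta\to0$.
\medskip

{\em The maximal order.} Let $d=(k!)^2$ with $k$ large. For an odd $v\le k$, put $m=d/v+1$. All prime factors of $m$ exceed $k$, and there are at most $2k+1$ of them. Hence at least $\kappa m$ integers in $[1,m]$ are coprime to $m$, where $\kappa>0$ is an absolute constant. Since $m$ is odd, half of them are odd.

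Let $n$ be such an odd integer. In the series $P_2$ we take $x_i=z^{a_i}$ with
\[
a_1+a_2=vn,\qquad a_3=v(m-n).
\]
As $a_1+a_2$ is odd, the set $V'$ from the proof of Lemma~\ref{l.3} is empty. Also $|V\cap W|=v$. So the degree is $vm-v=d$.

Fix $\delta=\kappa/100$. At least $\kappa m/4$ of the values $n$ satisfy $3\delta m\le n\le(1-3\delta)m$. For each of them there are at least $\delta d-1$ choices of $a_1$ such that all three exponents lie in $[\delta d,d]$.

Consider a nontrivial relation $\sum\lambda_ia_i=0$ with $|\lambda_i|\le2/\delta$. If $\lambda_1\ne\lambda_2$, it excludes at most one value of $a_1$. If $\lambda_1=\lambda_2$, it is impossible for large $k$, because $n$ and $m-n$ are large and coprime. Thus each $v$ provides at least $\kappa'd^2/v$ generic triples, where $\kappa'>0$ is an absolute constant. Different $v$ give different triples, since $v=\gcd(a_1+a_2,a_3)$. By Lemma~\ref{l.4},
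\[
N(d)\ \ge\ \frac{\kappa'}2\,d^2\sum_{v\le k,\ v\ {\rm odd}}\frac1v .
\]
The last sum is asymptotic to $\frac12\log k$, and $\log k\sim\log\log d$.
\eop

\sect{Appendix}

{\tt Proof of Lemma~\ref{l.1}.} Let $\varphi$ be a block on $\z^r\oplus F$ of weight $s\le3$. If $r=0$, the inequality is trivial. If, in addition, $s=1$, then $\varphi$ is a character of $F$ with values $\pm1$, and so it is regular. From now on $r\ge1$.

For $j\in\z^r$ and a character $\chi$ of $F$, put
\[
\alpha_j(\chi)=\sum_{u\in F}\varphi(j,u)\chi(u),\qquad
f(x,\chi)=\sum_j\alpha_j(\chi)x^j,\quad x\in\T^r .
\]
Then $f\ge0$ and $\alpha_{-j}=\overline{\alpha_j}$. Let $S$ be the set of all $j\ne0$ with $\alpha_j\not\equiv0$. It is symmetric and spans $\re^r$. Denoting by $\E$ the average over $\chi$, we have
\begin{equation}\label{eq.avg}
\E\,\alpha_0=s,\qquad \E|\alpha_j|\ \ge\ \max_u|\varphi(j,u)|\ \ge\ 1\quad(j\in S).
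\end{equation}
For a subgroup $\Lambda'\subset\z^r$, let $f_{\Lambda'}$ be the part of the sum $f$ with $j\in\Lambda'$. It is the average of the translates of $f$ over the annihilator of $\Lambda'$. Hence $f_{\Lambda'}\ge0$.
\medskip

{\em 1. A unimodular subsystem.} Choose $r$ vectors of $S$ whose determinant is largest in modulus. Let $\Lambda$ be the lattice they span, and put $T=S\cap\Lambda$. In a basis of $\Lambda$, any $r$ vectors of $T$ have determinant $0$ or $\pm1$. Consequently, every linearly independent subset of $T$ extends to a basis of $\Lambda$ contained in $T$. In such a basis, all vectors of $T$ have coordinates $0,\pm1$.

For $a\in T$, the only multiples of $a$ in $S$ are $\pm a$. So $f_{\z a}\ge0$ gives
\begin{equation}\label{eq.one}
\alpha_0\ge2|\alpha_a| ,
\end{equation}
and $s\ge2$ by~(\ref{eq.avg}).

Let $a,b\in T$ be independent. The vectors $a+b$ and $a-b$ cannot both lie in $T$, since they have determinant $\pm2$ with respect to $a,b$. If neither lies in $T$, then $f_{\z a+\z b}\ge0$ gives $\alpha_0\ge2|\alpha_a|+2|\alpha_b|$, and so $s\ge4$. Hence
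\begin{equation}\label{eq.pair}
\mbox{exactly one of the vectors } a+b,\ a-b \mbox{ belongs to } T .
\end{equation}

{\em 2. The rank is at most two.} Suppose $a,b,c\in T$ are independent. Changing the signs of $b$ and $c$, we may assume that $a-b$ and $a-c$ lie in $T$. The vectors $a-b,\ a-c,\ b+c$ have determinant $\pm2$ with respect to $a,b,c$. So $b+c\notin T$, and $b-c\in T$ by~(\ref{eq.pair}).

Now apply~(\ref{eq.pair}) to $a$ and $b-c$. Exchanging $b$ and $c$ if necessary, we get $a+b-c\in T$. But the vectors $a+b-c,\ a-b,\ c$ have determinant $\pm2$ as well. This contradiction shows that $r\le2$.
\medskip

{\em 3. Rank two requires weight three.} Let $r=2$. By~(\ref{eq.pair}), $T=\{\pm b_1,\pm b_2,\pm b_3\}$ with $b_1+b_2+b_3=0$. Fix $\chi$ and write $-\alpha_{b_i}x^{b_i}=|\alpha_{b_i}|e^{i\vartheta_i}$. The inequality $f_\Lambda\ge0$ becomes
\begin{equation}\label{eq.tri}
\alpha_0\ \ge\ 2\sum_{i=1}^3|\alpha_{b_i}|\cos\vartheta_i .
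\end{equation}
As $x$ varies, the angles take all values subject to the single condition $\vartheta_1+\vartheta_2+\vartheta_3\equiv\tau\pmod{2\pi}$. Here $\tau\in[-\pi,\pi]$ is the argument of $-\alpha_{b_1}\alpha_{b_2}\alpha_{b_3}$. If this product vanishes, we may take $\tau=0$. Choosing $\vartheta_i=\tau/3$, we obtain
\[
\alpha_0\ \ge\ 2\cos(\tau/3)\sum_i|\alpha_{b_i}|\ \ge\ \sum_i|\alpha_{b_i}| .
\]
By~(\ref{eq.avg}), $s\ge3$. This completes the proof of the inequality $r\le s-1$.
\medskip

{\em 4. The case of equality: the part of $\varphi$ over $\Lambda$.} If $r=1$ and $s=2$, write $T=\{\pm b_1\}$. By~(\ref{eq.avg}) and~(\ref{eq.one}), $\alpha_0=2|\alpha_{b_1}|$ for all $\chi$, and $\E|\alpha_{b_1}|=1$.

If $r=2$ and $s=3$, then in the same way $\alpha_0=\sum_i|\alpha_{b_i}|$ for all $\chi$, and $\E|\alpha_{b_i}|=1$. Suppose $\alpha_0(\chi)\ne0$. Then $\tau=\pm\pi$, which means that $\alpha_{b_1}\alpha_{b_2}\alpha_{b_3}>0$. Moreover, the point $\vartheta_i=\tau/3$ maximizes the right-hand side of~(\ref{eq.tri}) under the constraint. By the Lagrange rule, the three moduli $|\alpha_{b_i}|$ are equal.

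So in both cases $\alpha_0=s|\alpha_{b_i}|$ for all $\chi$ and all $i$. For $i\le r$, choose $u_i\in F$ with $\varepsilon_i=\varphi(b_i,u_i)\ne0$. By~(\ref{eq.avg}), $\varepsilon_i=\pm1$. The function $\varepsilon_i\alpha_{b_i}(\chi)\overline{\chi(u_i)}$ has average $1$, and so does its modulus. Hence it is nonnegative, that is,
\[
\alpha_{b_i}(\chi)=\varepsilon_i\,\chi(u_i)\,\alpha_0(\chi)/s,
\qquad\mbox{or}\qquad
\varphi(b_i,u_i+u)=\varepsilon_i\,\varphi(0,u)/s .
\]
Since $\varphi$ is integer, $\varphi(0,u)\in\{0,\pm s\}$ for all $u\in F$. Therefore $\varphi(0,\cdot)=s\,\eta\mathbf 1_H$ for a subgroup $H\subset F$ and a character $\eta:H\to\{\pm1\}$.

Put $X_i=\varepsilon_i\chi(u_i)x^{b_i}$. When $r=2$, the coefficient $\alpha_{b_3}$ is determined by its modulus and by the positivity of the product $\alpha_{b_1}\alpha_{b_2}\alpha_{b_3}$. We conclude that
\begin{equation}\label{eq.reg}
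f_\Lambda=\frac{\alpha_0}2\,|1+X_1|^2\quad(r=1),\qquad
f_\Lambda=\frac{\alpha_0}3\,|1+X_1+X_2^{-1}|^2\quad(r=2).
\end{equation}
These are Fourier transforms of functions of the form $(\eta\mathbf 1_H)*\psi*\tilde\psi$. It remains to show that $f=f_\Lambda$.
\medskip

{\em 5. There are no terms outside $\Lambda$.} Fix $\chi$. The function $f_\Lambda$ lives on the torus dual to $\Lambda$. By~(\ref{eq.reg}), it has at least one zero there if $r=1$, and at least two zeros if $r=2$. It is an average of translates of the nonnegative function $f$. Hence $f$ vanishes, together with its gradient, at all points of $\T^r$ lying over these zeros.

Let $K\ne\Lambda$ be a coset of $\Lambda$ in $\z^r$, and put $f_K=\sum_{j\in K}\alpha_jx^j$. This is a linear combination of the same translates of $f$. So $f_K$ also vanishes with its gradient at these points.

Let $r=1$. The set $S$ lies between $-b_1$ and $b_1$. Hence $f_K$ is a monomial times a polynomial of degree at most one in $x^{b_1}$. As it has a double zero, it vanishes identically.

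Let $r=2$. Consider the linear forms $\ell_i(j)=\det(j,b_i)/\det(b_1,b_2)$, $i=1,2,3$. By the choice of $\Lambda$, we have $|\ell_i|\le1$ on $S$. The sum of these forms is zero, and any two of them identify $\Lambda$ with $\z^2$. Therefore at least two of them take no integer values on $K$. Each of these two takes at most two values on $K\cap S$, and these values differ by one.

Thus $f_K$ is a monomial times a polynomial $A_0+A_1y_1+A_2y_2+A_3y_1y_2$, where $y_1,y_2$ are coordinates on the torus dual to $\Lambda$. A nonzero polynomial of this form has at most one zero at which its gradient vanishes. Ours has two, so $f_K=0$.

Hence $f=f_\Lambda$, and the block is regular.
\eop

\begin{thebibliography}{99}

\bibitem{Ban} C. Bandt, {\em Self-similar sets 5. Integer matrices and fractal tilings of $\re^n$}, Proc. Amer. Math. Soc. 112 (1991), 549--562.

\bibitem{BH} F. Beukers, G. Heckman, {\em Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

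\bibitem{BK} P. Burcsi, A. Kov\'acs, {\em Exhaustive search methods for CNS polynomials}, Monatsh. Math. 155 (2008), 421--430.

\bibitem{DK} A. Dubickas, S. V. Konyagin, {\em On the number of polynomials of bounded measure}, Acta Arith. 86 (1998), 325--342.

\bibitem{Gar} A. M. Garsia, {\em Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{Gel} G. Gelbrich, {\em Self-affine lattice reptiles with two pieces in $\re^n$}, Math. Nachr. 178 (1996), 129--134.

\bibitem{GS} B. Green, T. Sanders, {\em A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. 168 (2008), 1025--1054.

\bibitem{GM} K. Gr\"ochenig, W. R. Madych, {\em Multiresolution analysis, Haar bases, and self-similar tilings of $\re^n$}, IEEE Trans. Inform. Theory 38 (1992), 556--568.

\bibitem{HP} K. G. Hare, M. Panju, {\em Some comments on Garsia numbers}, Math. Comp. 82 (2013), 1197--1221.

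\bibitem{Hel} H. Helson, {\em Note on harmonic functions}, Proc. Amer. Math. Soc. 4 (1953), 686--691.

\bibitem{LW} J. C. Lagarias, Y. Wang, {\em Integral self-affine tiles in $\re^n$. II. Lattice tilings}, J. Fourier Anal. Appl. 3 (1997), 83--102.

\bibitem{MS} J. McKee, C. Smyth, {\em Salem numbers and Pisot numbers via interlacing}, Canad. J. Math. 64 (2012), 345--367.

\bibitem{PZ1} V. Yu. Protasov, T. Zaitseva, {\em Tiling of polyhedral sets}, arXiv:2107.00518.

\bibitem{PZ2} T. I. Zaitseva, V. Yu. Protasov, {\em Self-affine 2-attractors and tiles}, Sb. Math. 213 (2022), 794--830.

\end{thebibliography}

\end{document}
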